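# THE CONTINUUM LIMIT OF $(\alpha,\theta)$-TREE GROWTH: NESTED PÓLYA URNS AND TWIN LABELS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Pitman and Winkel that the limiting reduced trees of the $(\alpha,\theta)$-tree growth process converge almost surely to a self-similar fragmentation tree, in which they can be embedded. Convergence comes from one moment bound for a family of independent Pólya urns. The limit is identified by running the growth process and an exchangeable fragmentation on the same coin tosses. The moment bound is uniform in time, so it also proves their conjecture that the rescaled discrete trees converge almost surely.

**1. Introduction.** This paper concerns the following random binary trees $T_n$, with root $\rho$ and leaves labeled by $[n]=\{1,\ldots,n\}$. We fix $0<\alpha<1$ and $\theta\ge0$ throughout.

DEFINITION 1. The tree $T_1$ is a single edge from $\rho$ to leaf 1. The tree $T_{n+1}$ is obtained from $T_n$ by selecting an edge, placing a new vertex on it, and joining this vertex to a new leaf $n+1$.

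The selection is recursive. In a tree with one edge, select that edge. In a tree with $r\ge2$ leaves, the first branch point carries two subtrees. Say that the one containing the least label has $a$ leaves and the other has $b=r-a$. Choose the root edge, the first subtree or the second subtree with probabilities

$$\frac{\alpha}{r-1+\theta},\qquad \frac{a-1+\theta}{r-1+\theta},\qquad \frac{b-\alpha}{r-1+\theta}. \tag{1}$$

If a subtree is chosen, repeat the procedure inside it. The sequence $(T_n,n\ge1)$ is the *$(\alpha,\theta)$-tree growth process*.

Pitman and Winkel [15] introduced this process as an extension of Ford's alpha model [8], which is the case $\theta=1-\alpha$. We give the edges of $T_n$ unit length. For $k\le n$, the root and the leaves $1,\ldots,k$ span a subtree $R(T_n;[k])$, which we regard as the tree $T_k$ with integer edge lengths.

THEOREM 1. *The following hold almost surely.*

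(a) *For every $k$, the edge lengths of $n^{-\alpha}R(T_n;[k])$ converge as $n\to\infty$. They define an increasing sequence of $\mathbb R$-trees $\mathcal R_k$.*

(b) *The completion $\mathcal T$ of $\bigcup_k\mathcal R_k$ is a compact $\mathbb R$-tree. In the Gromov–Hausdorff topology,*

$$\mathcal R_k\to\mathcal T\quad\text{as }k\to\infty\qquad\text{and}\qquad n^{-\alpha}T_n\to\mathcal T\quad\text{as }n\to\infty.$$

Let $\Sigma_j\in\mathcal T$ be the point corresponding to leaf $j$. Define a measure on $[1/2,1)$ by $\nu_{\alpha,\theta}(du)=(f(u)+f(1-u))\,du$, where

$$\Gamma(1-\alpha)f(u)=\alpha u^{\theta}(1-u)^{-\alpha-1}+\theta u^{\theta-1}(1-u)^{-\alpha}. \tag{2}$$

The continuum random trees (CRTs) associated with such dislocation measures are recalled in Section 3.1.

THEOREM 2. (a) *Almost surely, $k^{-1}\sum_{j\le k}\delta_{\Sigma_j}$ converges weakly to a probability measure $\mu$ on $\mathcal T$. The triple $(\mathcal T,\rho,\mu)$ is a fragmentation CRT with index $\alpha$ and dislocation measure $\nu_{\alpha,\theta}$.*

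(b) *Every such fragmentation CRT contains, on an extended probability space, random points $\Sigma'_1,\Sigma'_2,\ldots$ such that the subtrees spanned by the root and $\Sigma'_1,\ldots,\Sigma'_k$, $k\ge1$, are jointly distributed as $(\mathcal R_k,k\ge1)$. If $\theta>0$, these points are leaves.*

Theorems 1 and 2(a) contain the main theorem of [15], its Theorem 3, together with its Proposition 2 and Conjecture 1. Theorem 2(b) is Theorem 4 of [15]. For $\theta=0$ the points cannot be required to be leaves, since the edge to leaf 1 in $\mathcal R_2$ has length zero; compare [15], Proposition 20(b).

The proof in [15] describes the branches of $\mathcal R_k$ as strings of beads, using regenerative interval partitions and their local times. It then finds the rule by which beads are selected and crushed, and reproduces this rule inside a given fragmentation CRT, from which compactness is inherited. Pitman and Winkel [16] and Rembart and Winkel [17] later treated general bead splitting processes, and [17] obtains compactness directly by a recursive construction. To apply these methods to Definition 1, one still needs the strings of beads and the selection rule from [15]. We use neither of these, and no other result of [15].

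For the discrete trees, convergence in distribution follows from the theory of Markov branching trees of Haas and Miermont [11]; see also Pitman, Rizzolo and Winkel [14]. Chen and Winkel [6] proved convergence in probability for a class that includes Ford's model. Almost sure convergence is due to Curien and Haas [7] for Marchal's algorithm, and to Sénizergues [18] for growth rules with a preferential attachment structure, a framework that covers Ford's model. We have not found it in the literature for general $(\alpha,\theta)$.

Section 2 proves Theorem 1 from Pólya's urn theorem and two basic facts about positive martingales. Each selected edge is replaced by three edges, and an urn shares later insertions among them. This is a discrete form of Aldous's three-part decomposition [3], also used in [1, 5]; the associated Dirichlet split appears in [15]. Summing high moments over generations is a familiar way to get compactness [5, 17], and combining convergence of the parts with a bound uniform in time is the strategy of [18]. The observation that makes this short is that the *supremum over all time* of each urn proportion is less than 1. No further estimate on the urn proportions is needed.

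Section 3 proves Theorem 2. The embedding of growth processes in continuous time comes from [14], and a special rule for the least labels of a block from [6, 14]. The symmetrization of $f$ and the pairing of each leaf with an exchangeable companion come from [15]. Here we let each label and its companion use the same coins. Then every block contains the same plain and companion labels up to finitely many exceptions, which identifies the tree and its measure.

**2. Nested Pólya urns and almost sure convergence.** Theorem 1 is a statement about the law of $(T_n,n\ge1)$, so we may use any construction of this sequence.

2.1. *Addresses and urns.* We give every edge that ever appears an address $w$, a finite word in the letters $0,1,2$. Write $|w|$ for its length, and $v\preceq w$ if $v$ is a prefix of $w$. The edge of $T_1$ has the empty address $\varnothing$. When edge $w$ is selected, it is replaced by its lower part $w0$, its upper part $w1$, and the edge $w2$ to the new leaf. Put

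$$\beta_\varnothing=\theta,\qquad\beta_{w0}=\alpha,\qquad\beta_{w1}=\beta_w,\qquad\beta_{w2}=\theta.$$

Thus $\beta_w=\theta$ for leaf edges and $\beta_w=\alpha$ for inner edges.

Let $w$ be an edge of $T_k$ and let $n\ge k$. The *piece* $T_n^w$ is the subtree of $T_n$ formed by the edges whose addresses begin with $w$, rooted at the lower end of $w$. Its *spine* is the path joining the two ends of $w$. Let $N_w(n)$ be the number of leaves that have been inserted into this piece. These are exactly the leaves of the subtrees attached to interior vertices of the spine.

LEMMA 3. *Suppose that $N_w(n)\ge1$. Given $T_n$, and given that leaf $n+1$ is inserted into $T_n^w$, it goes into $T_n^{w0}$, $T_n^{w1}$ or $T_n^{w2}$ with probabilities proportional to*

$$N_{w0}(n)+\alpha,\qquad N_{w1}(n)+\beta_w,\qquad N_{w2}(n)+1-\alpha.$$

PROOF. The numerator $a-1+\theta$ in (1) is the denominator of the next step inside the same subtree. So the probabilities telescope along the path from the root of any subtree $S$ to its least leaf. Given that the selection takes place in $S$, each inner edge of this path has weight $\alpha$, its leaf edge has weight $\theta$, and an attached subtree with $b$ leaves has weight $b-\alpha$.

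Let $S$ consist of $T_n^w$ and everything above it. Its least label was present when $w$ was created, so the path begins with the spine of $T_n^w$. For $v\in\{w0,w1\}$, if $K$ subtrees are attached to the interior of the spine of $T_n^v$, then $T_n^v$ has total weight

$$(K\alpha+\beta_v)+(N_v(n)-K\alpha)=N_v(n)+\beta_v.$$

Finally, $T_n^{w2}$ is a single attached subtree with $N_{w2}(n)+1$ leaves. □

The growth process can therefore be constructed as follows. For every word $w$, take an independent Pólya urn $U_w$ with colors $0,1,2$ and initial weights $(\alpha,\beta_w,1-\alpha)$. Each draw adds 1 to the weight of the color drawn. Send the leaves $2,3,\ldots$ in turn to $\varnothing$. The first leaf to reach $w$ is inserted on the edge $w$. Each later one draws a color $i$ from $U_w$ and is sent on to $wi$.

Let $c_{wi}(j)$ be the number of the first $j$ arrivals at $w$ that are sent on to $wi$. Then $c_{wi}(j)<j$ for $j\ge1$, and

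$$N_\varnothing(n)=n-1,\qquad N_{wi}(n)=c_{wi}(N_w(n)). \tag{3}$$

By Pólya's theorem ([13], Section 2.2), $c_{wi}(j)/j\to\Delta_{wi}$ almost surely, where $(\Delta_{w0},\Delta_{w1},\Delta_{w2})$ is Dirichlet$(\alpha,\beta_w,1-\alpha)$. In particular $\Delta_{wi}<1$. Also $\Delta_{wi}>0$, unless $i=1$ and $\beta_w=0$.

2.2. *The length of a spine.* Let $\ell_w(j)$ be the length of the spine produced by sending $j$ leaves to $w$. This is a function of the urns $U_v$, $v\succeq w$. It is defined whether or not $j$ leaves actually reach $w$. The martingales in the next proof are the usual ones for the number of tables in a Chinese restaurant; see [13], Chapter 3.

LEMMA 4. *Almost surely, $\ell_w(j)/j^\alpha$ converges to a finite limit $L_w$, which is positive if $\beta_w>0$. The variable $\ell_w^*=\sup_{j\ge1}\ell_w(j)/j^\alpha$ has finite moments of all orders.*

PROOF. Write $\beta=\beta_w$. After $j\ge1$ arrivals, $U_w$ has total weight $j+\beta$, and color $i\in\{0,1\}$ has weight $c_{wi}(j)+\beta_{wi}$. So the probabilities telescope again, and the next arrival lands on a given spinal edge $v$ with probability $\beta_v/(j+\beta)$. Here $\beta_v=\beta$ for the top edge and $\beta_v=\alpha$ for the others.

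Hence $X_j=\ell_w(j)-1+\beta/\alpha$ starts from $X_1=1+\beta/\alpha$ and increases by 1 with conditional probability $\alpha X_j/(j+\beta)$. The function $\phi_p(x)=\Gamma(x+p)/\Gamma(x)$ satisfies $\phi_p(x+1)=(1+p/x)\phi_p(x)$. Therefore

$$\phi_p(X_j)\Big/\prod_{i=1}^{j-1}\Big(1+\frac{\alpha p}{i+\beta}\Big),\qquad j\ge1,$$

is a positive martingale for every integer $p\ge1$, and also for $p=-1$ if $\beta>0$. The product is asymptotic to a positive multiple of $j^{\alpha p}$.

Martingale convergence for $p=1$ gives the limit $L_w$. For $p=-1$ it shows that $j^\alpha/(X_j-1)$ stays bounded, so $L_w>0$. For $p\ge1$ we have $\ell_w(j)^p\le2^p\phi_p(X_j)$, so the maximal inequality gives $\mathbb P(\ell_w^*>x)\le C_px^{-p}$. As $p$ is arbitrary, all moments are finite. □

2.3. *A bound uniform in time and the proof of Theorem 1.* Write $\operatorname{ht}$ for the height of a rooted tree.

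PROPOSITION 5. *There are finite random variables $\eta_g$, decreasing to $0$ almost surely, such that all pieces satisfy*

$$\operatorname{ht}(T_n^w)\le1+\eta_{|w|}\,n^\alpha. \tag{4}$$

PROOF. Let $Q_{wi}=\sup_{j\ge1}c_{wi}(j)/j$. Every term of this sequence is less than 1, and so is its limit. Hence $Q_{wi}<1$ almost surely. These variables have at most six different laws, so by dominated convergence there is $p\ge1$ with $\mathbb E(Q_v^{\alpha p})\le1/6$ for all $v\ne\varnothing$. Put

$$Y_w=\ell_w^*\prod_{\varnothing\ne v\preceq w}Q_v^\alpha,\qquad Z_g=\max_{|w|=g}Y_w,\qquad\eta_g=\sum_{i\ge g}Z_i.$$

The factors of $Y_w$ depend on disjoint sets of urns, and $\ell_w^*$ has one of two laws. So Lemma 4 gives

$$\mathbb E(Z_g^p)\le\sum_{|w|=g}\mathbb E(Y_w^p)\le C\,3^g6^{-g}=C\,2^{-g}.$$

Thus $\sum_g\mathbb E(Z_g)<\infty$, and $\eta_g\downarrow0$ almost surely.

We prove (4) by induction on $N_w(n)$. If $N_w(n)=0$, the piece is a single edge. Otherwise (3) gives $N_w(n)\le n\prod_{\varnothing\ne v\preceq w}Q_v$, so the spine has length at most $Y_wn^\alpha$. The three pieces $T_n^{wi}$ cover $T_n^w$ and have their roots on its spine. Hence

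$$\operatorname{ht}(T_n^w)\le Z_{|w|}n^\alpha+\max_i\operatorname{ht}(T_n^{wi})\le Z_{|w|}n^\alpha+1+\eta_{|w|+1}n^\alpha,$$

which is (4). □

PROOF OF THEOREM 1. (a) By (3) and induction on $|w|$, we have $N_w(n)/n\to P_w:=\prod_{\varnothing\ne v\preceq w}\Delta_v$. An edge $w$ of $T_k$ has length $\ell_w(N_w(n))$ in $R(T_n;[k])$. Since $\ell_w(j)=L_wj^\alpha+o(j^\alpha)$ and $N_w(n)\le n$,

$$n^{-\alpha}\ell_w(N_w(n))\to P_w^\alpha L_w. \tag{5}$$

The lengths of $w0$ and $w1$ add up to that of $w$, so $\mathcal R_k\subset\mathcal R_{k+1}$.

(b) The completion $(\mathcal T,d)$ of an increasing union of $\mathbb R$-trees is an $\mathbb R$-tree. Let $V_n$ be the vertex set of $T_n$ and $d_n$ its metric. Each vertex also defines a point of $\mathcal T$, and $n^{-\alpha}d_n(x,y)\to d(x,y)$ for fixed vertices $x,y$ by (a).

Fix $g$. There are only finitely many words shorter than $g$. So for all large $k$, each edge $w$ of $T_k$ either has $|w|\ge g$ or is never selected. In both cases $\operatorname{ht}(T_n^w)\le1+\eta_gn^\alpha$ for all $n\ge k$, and these pieces cover $T_n$.

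For a vertex $x$, let $\bar x\in V_k$ be the root of such a piece containing $x$. Then $d_n(x,\bar x)\le1+\eta_gn^\alpha$, and in the limit $d(x,\bar x)\le\eta_g$. Every point of $\bigcup_n\mathcal R_n$ lies on a segment from the root of one of these pieces to a vertex of the same piece. So every point of $\mathcal T$ is within $\eta_g$ of the finite set $V_k\subset\mathcal R_k$. As $\eta_g\to0$, the tree $\mathcal T$ is compact and $\mathcal R_k\to\mathcal T$ in the Hausdorff metric.

Comparing $x,y$ with $\bar x,\bar y$ shows that

$$\delta_n:=\max_{x,y\in V_n}\big|n^{-\alpha}d_n(x,y)-d(x,y)\big|$$

satisfies $\limsup_n\delta_n\le4\eta_g$ for every $g$. Hence $\delta_n\to0$. Since $V_n$ is asymptotically dense in both $n^{-\alpha}T_n$ and $\mathcal T$, we conclude that $n^{-\alpha}T_n\to\mathcal T$. □

The proof also shows that the longest edge of $\mathcal R_k$ has length tending to zero. Write $\sigma\wedge\sigma'$ for the highest common ancestor of two points. Considering the edge to leaf $j$, we obtain

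$$d(\rho,\Sigma_j)=\sup_{i\ne j}d(\rho,\Sigma_i\wedge\Sigma_j). \tag{6}$$

**3. Identification of the limit as a fragmentation tree.**

3.1. *Fragmentation CRTs.* We recall the construction of the trees named in Theorem 2. Let $\nu$ be an infinite measure on $[1/2,1)$ with $\int(1-u)\,\nu(du)<\infty$. The *homogeneous fragmentation* with dislocation measure $\nu$ is a process of partitions of $\mathbb N$, started from one block. Its restriction to any finite set is a Markov chain in which blocks split independently. A block splits into two prescribed parts, of sizes $a,b\ge1$, at rate

$$\int\big(u^a(1-u)^b+u^b(1-u)^a\big)\,\nu(du). \tag{7}$$

Let $\tau(x,y)$ be the time at which labels $x$ and $y$ are separated, with $\tau(x,x)=\infty$. The block of $x$ at time $t$ is $B_x(t)=\{y:\tau(x,y)>t\}$. We use two standard facts.

(F1) (Bertoin [4], Chapter 3.) Almost surely, every block $B_x(t)$ has an asymptotic frequency $m_x(t)$, and

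$$h_x(t)=\int_0^tm_x(s)^\alpha\,ds \tag{8}$$

is finite for all $t\in[0,\infty]$.

Take a segment $[[\rho,\Sigma_x]]$ for each label $x$, called its *branch*. Glue the branches so that

$$d(\rho,\Sigma_x)=h_x(\infty),\qquad d(\rho,\Sigma_x\wedge\Sigma_y)=h_x(\tau(x,y)), \tag{9}$$

and take the completion.

(F2) (Haas and Miermont [10], Section 2; see also [19], Section 3.) The empirical measures of the points $\Sigma_x$ converge weakly almost surely. With their limit as mass measure, this tree is the *fragmentation CRT* with index $\alpha$ and dislocation measure $\nu$. It is a CRT in the sense of Aldous [2]: the mass measure is nonatomic, is carried by the leaves, and charges the subtree above each nonleaf point. An i.i.d. sample from the mass measure, together with the root, has its array of distances distributed as in (9).

3.2. *A fragmentation with twin labels.* Define measures on $[0,1)$ by

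$$\kappa_0(du)=\frac{\alpha u^\theta(1-u)^{-\alpha-1}}{\Gamma(1-\alpha)}\,du,\qquad\kappa_1(du)=\frac{\theta u^{\theta-1}(1-u)^{-\alpha}}{\Gamma(1-\alpha)}\,du.$$

For $\theta=0$, put $\kappa_1=\delta_0/\Gamma(1-\alpha)$. Both $\int\kappa_1(du)$ and $\int(1-u)\,\kappa_0(du)$ are finite.

We use *plain* labels $1,2,\ldots$ and *starred* labels $1^*,2^*,\ldots$, and call $i$ and $i^*$ *twins*. For each $n$, consider the following Markov chain on partitions of $[n]\cup[n]^*$, started from one block. Independently for each block $B$, pairs $(\epsilon,u)$ with $\epsilon\in\{0,1\}$ are proposed at rate $\kappa_\epsilon(du)$. A proposal acts in three steps.

(i) Toss independent coins $\xi_1,\ldots,\xi_n\in\{0,1\}$ with $\mathbb P(\xi_i=0)=u$.

(ii) Send the least plain label of $B$ to side $0$ and the second least to side $\epsilon$, where these labels exist. Send every other label $i$ or $i^*$ of $B$ to side $\xi_i$.

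(iii) If both sides are occupied, split $B$ accordingly.

A split requires $\epsilon=1$ or some $\xi_i=1$, so the jump rates are finite. Every block with two or more labels splits at a positive rate, so all separation times of distinct labels have finite means.

Deleting $n$ and $n^*$ does not change the rule for the remaining labels. The chains are therefore consistent, and Kolmogorov's theorem gives a process on all labels. From now on, $\tau(x,y)$ and $B_x(t)$ refer to this process.

LEMMA 6. (a) *The starred labels form a homogeneous fragmentation with dislocation measure $\nu_{\alpha,\theta}$.*

(b) *The plain labels form a Markov process in which a block of size $r$ splits at a rate $\lambda_r$, increasing in $r$, with $\lambda_r\sim r^\alpha$. The genealogical trees $T_n$ of its restrictions to $[n]$ form an $(\alpha,\theta)$-tree growth process.*

PROOF. (a) Distinct starred labels use distinct coins. So a prescribed split has rate (7) with $\kappa_0+\kappa_1$ in place of $\nu$. The integrand is symmetric about $1/2$ and vanishes at $0$, and $\kappa_0+\kappa_1$ has density $f$ on $(0,1)$. This gives (7) for $\nu_{\alpha,\theta}$.

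(b) Consider a split of $r=a+b$ plain labels, with $a$ on the side of the least one. If the two least labels stay together, its rate is $\int u^{a-2}(1-u)^b\,\kappa_0(du)$. Otherwise it is $\int u^{a-1}(1-u)^{b-1}\,\kappa_1(du)$. These beta integrals equal

$$\gamma\,\frac{\Gamma(a-1+\theta)\,\Gamma(b-\alpha)}{\Gamma(1-\alpha)\,\Gamma(r-1+\theta-\alpha)}, \tag{10}$$

with $\gamma=\alpha$ in the first case and $\gamma=\theta$ in the second. For $\theta=0$, the product $\theta\,\Gamma(a-1+\theta)$ is read as its limit.

We have $\lambda_1=0$, and $\lambda_2$ is given by (10) with $a=b=1$. By consistency, $\lambda_{r+1}-\lambda_r$ is the rate at which the largest of $r+1$ labels splits off alone. For $r\ge2$ this is $\alpha\,\Gamma(r-1+\theta)/\Gamma(r+\theta-\alpha)$. Induction gives

$$\lambda_r=\frac{\Gamma(r-1+\theta)}{\Gamma(r-1+\theta-\alpha)}\sim r^\alpha,\qquad r\ge2.$$

Dividing (10) by $\lambda_r$, we find that $\mathbb P(T_n=\mathbf t)$ is the product, over the branch points of $\mathbf t$, of

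$$\gamma\,\frac{\Gamma(a-1+\theta)\,\Gamma(b-\alpha)}{\Gamma(1-\alpha)\,\Gamma(r-1+\theta)}. \tag{11}$$

Now insert leaf $n+1$ on an edge of $\mathbf t$. At each branch point below this edge, $a$ or $b$ increases by 1 and $\gamma$ is unchanged. This multiplies (11) by the second or third ratio in (1), respectively. The new branch point contributes $\alpha/(r-1+\theta)$ if the edge has $r\ge2$ leaves above it, and contributes $1$ if it is a leaf edge. So the probability of the tree is multiplied by exactly the selection probability of Definition 1. Since $T_{n+1}$ determines $T_1,\ldots,T_n$, the claim follows. □

LEMMA 7. *Almost surely, for every label $x$ and every $t<\infty$, there are only finitely many $i$ such that $B_x(t)$ contains exactly one of $i$ and $i^*$.*

PROOF. Such twins were separated by time $t$, at a split of the block containing $x$. A split can separate $i$ from $i^*$ only if $i$ is one of the two least plain labels of the block, and only if $\epsilon=1$ or $\xi_i=1$. So each split separates at most two pairs. In the chain on $[n]\cup[n]^*$, the block of $x$ undergoes such splits at rate at most

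$$c=\int\kappa_1(du)+2\int(1-u)\,\kappa_0(du).$$

The number of pairs that they separate by time $t$ has mean at most $2ct$. This number increases in $n$ and in $t$. Let $n\to\infty$ and take $t$ to be an integer. □

The starred part of $B_x(t)$ is either empty or a block of the fragmentation in Lemma 6(a). By (F1) it has an asymptotic frequency $m_x(t)$. By Lemma 7, *the plain part has the same frequency*. We now define $h_x$ by (8) for labels of both kinds.

3.3. *Heights and the proof of Theorem 2.* Apply Theorem 1 to the trees $T_n$ of Lemma 6(b), to obtain $\mathcal T$ and its points $\Sigma_j$. We recover heights by counting splits, as was done in [9, 12] for exchangeable models.

LEMMA 8. *Almost surely, the points $\Sigma_j$ of $\mathcal T$ satisfy* (9) *for all plain labels.*

PROOF. Fix $i\ne j$, and let $\tau=\tau(i,j)$ and $n\ge\max(i,j)$. The height in $T_n$ of the branch point of $i$ and $j$ is the number $K_n$ of splits of $B_j(s)\cap[n]$ during $[0,\tau]$. This count has compensator

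$$A_n=\int_0^\tau\lambda_{\#(B_j(s)\cap[n])}\,ds.$$

Hence $\mathbb E[(K_n-A_n)^2]=\mathbb E(A_n)\le\lambda_n\mathbb E(\tau)$, and $n^{-\alpha}(K_n-A_n)\to0$ in $L^2$.

The integrand, multiplied by $n^{-\alpha}$, is bounded by a constant and converges to $m_j(s)^\alpha$. So $n^{-\alpha}A_n\to h_j(\tau)$ almost surely. On the other hand, $n^{-\alpha}K_n\to d(\rho,\Sigma_i\wedge\Sigma_j)$ by Theorem 1(a). This proves the second identity in (9) for distinct labels.

After time $\sup_{i\ne j}\tau(i,j)$, the block of $j$ has no other plain label, so $m_j$ vanishes. The first identity now follows from (6). □

PROOF OF THEOREM 2. (a) Glue the branches of *all* labels according to (9), and let $\mathcal U$ be the completion. By Lemma 8, the closure of the union of the plain branches is $\mathcal T$. By Lemma 6(a) and (F2), the closure of the union of the starred branches is a fragmentation CRT with the required parameters. Let $\mu$ be its mass measure.

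A point of $[[\rho,\Sigma_x]]$ other than $\Sigma_x$ has height $h_x(t)<h_x(\infty)$ for some finite $t$. Since $m_x$ is nonincreasing, $m_x(t)>0$. So $B_x(t)$ contains labels of both kinds, and the point lies on both a plain and a starred branch. Such points, together with $\rho$, are dense in $\mathcal U$. Hence both closures equal $\mathcal U$.

Next we show that $d(\Sigma_i,\Sigma_{i^*})\to0$. If not, compactness gives a subsequence along which $\Sigma_i\to\sigma$ and $\Sigma_{i^*}\to\sigma^*\ne\sigma$. Suppose that $\sigma\ne\sigma\wedge\sigma^*$; the other case is symmetric. Choose a label $x$ whose branch comes closer to $\sigma$ than $d(\sigma,\sigma\wedge\sigma^*)$. Then $\Sigma_x\wedge\sigma$ is strictly higher than $\Sigma_x\wedge\sigma^*$. Choose $t$ with $h_x(t)$ strictly between these two heights. Far along the subsequence,

$$h_x(\tau(x,i^*))<h_x(t)<h_x(\tau(x,i)),$$

so $B_x(t)$ contains $i$ but not $i^*$. This contradicts Lemma 7.

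The empirical measures of the plain points therefore have the same limit $\mu$ as those of the starred points. In particular, $(\mathcal T,\rho,\mu)$ is a function of $(T_n,n\ge1)$. So (a) holds on any probability space that carries the growth process.

(b) Let $(\mathcal T',\rho',\mu')$ be a given fragmentation CRT with these parameters, and take an i.i.d. sample from $\mu'$. By (F2), its array of distances has the law of the starred array in $\mathcal U$. Extend the probability space, and draw all distances involving plain labels from their conditional law given the starred array.

This produces a copy of $\mathcal U$, with a root-preserving isometry from its starred points to the sample. Each of these two sets spans a dense subtree, so the isometry extends to one from the copy of $\mathcal U$ onto $\mathcal T'$. Let $\Sigma'_j$ be the image of $\Sigma_j$. These points span trees with the joint law of $(\mathcal R_k,k\ge1)$.

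If $\theta>0$, all the lengths in (5) are positive. So no point of $\bigcup_k\mathcal R_k$ lies strictly above $\Sigma_j$. The points strictly above $\Sigma_j$ form an open subset of $\mathcal T$, which must then be empty. Thus $\Sigma_j$ and $\Sigma'_j$ are leaves. □

COROLLARY 9. *Equip $T_n$ with the uniform distribution on its leaves. Then $n^{-\alpha}T_n\to(\mathcal T,\mu)$ almost surely in the Gromov–Hausdorff–Prokhorov topology.*

PROOF. The natural map from $V_n\subset n^{-\alpha}T_n$ to $\mathcal T$ has distortion $\delta_n\to0$ and asymptotically dense image. It carries the uniform distribution on the leaves to $n^{-1}\sum_{j\le n}\delta_{\Sigma_j}$, which converges to $\mu$ by Theorem 2(a). □
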